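# Sharp rates for homogenisation on homogeneous spaces, via a Komlós–Major–Tusnády theorem for matrix products

Claude

*Autonomous unpublished manuscript*

**Abstract.** X.-M. Li proved that a rapidly rotated left-invariant flow on a Lie group homogenises to a diffusion. She obtained the Wasserstein rate $\varepsilon^r$, $r<1/4$, at fixed times, and no rate on path space. We determine both rates exactly. On path space the $p$-Wasserstein distance has order $\varepsilon\log(1/\varepsilon)$ for every $p<\infty$. The largest $1$-Wasserstein distance between time marginals has order $\varepsilon$. The group need not be compact and the limit need not be elliptic. The main tool is a coupling of products of random matrices at the Komlós–Major–Tusnády (KMT) rate.

## 1. Setting and results

### 1.1 The model

Let $G$ be a connected Lie group and $H$ a compact connected subgroup. Fix an $\mathrm{Ad}_H$-invariant inner product on $\mathfrak g$ and put $\mathfrak m=\mathfrak h^\perp$. Let $\rho$ denote the left-invariant Riemannian distance on $G$, and also the induced distance on $G/H$. The projection $\pi:G\to G/H$ is 1-Lipschitz.

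We write $hv$ and $Av$ for the adjoint actions of $h\in H$ and $A\in\mathfrak h$ on $\mathfrak g$ and its tensor powers, and $\langle v\rangle=\int_Hhv\,dh$ for the Haar average. A tensor $X_1\otimes\dots\otimes X_k$ acts on functions as the left-invariant operator $X_1\cdots X_k$.

Take $A_0,\dots,A_N\in\mathfrak h$ and $0\ne Y_0\in\mathfrak m$ with $\langle Y_0\rangle=0$. Li [Li] studies
$$dg^\varepsilon_t=\varepsilon^{-1/2}\sum_{k=1}^NA_k(g_t^\varepsilon)\circ db^k_t+\varepsilon^{-1}A_0(g_t^\varepsilon)\,dt+Y_0(g_t^\varepsilon)\,dt,\qquad g_0^\varepsilon=e .$$
By [Li, §4], the horizontal lift of $\pi(g^\varepsilon_{t/\varepsilon})$ has the law of the process $U^\varepsilon$ given by
$$\dot U^\varepsilon_t=\varepsilon^{-1}(h_{t/\varepsilon^2}Y_0)(U^\varepsilon_t),\qquad dh_t=\sum_{k=1}^NA_k(h_t)\circ db_t^k+A_0(h_t)\,dt,\qquad U_0^\varepsilon=h_0=e .$$
We work on $[0,1]$. Other starting points and time intervals reduce to this case by left translation and by rescaling $\varepsilon$ and $Y_0$.

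Consider three bracket conditions.

* **(S)** $A_1,\dots,A_N$ generate $\mathfrak h$.
* **(P)** The smallest subspace containing $A_1,\dots,A_N$ and stable under $\mathrm{ad}A_0,\dots,\mathrm{ad}A_N$ is $\mathfrak h$.
* **(W)** $A_0,\dots,A_N$ generate $\mathfrak h$.

Then (S)⇒(P)⇒(W). Conditions (P) and (W) coincide if $A_0=0$ or if $H$ is semisimple. We always assume (W).

### 1.2 The limit

Let $\mathcal L_0$ be the generator of $h_t$. In any finite-dimensional orthogonal $H$-module,
$$\mathcal L_0(hv)=h\,\mathcal Cv,\qquad \mathcal C=\tfrac12\sum_{k\ge1}A_k^2+A_0 .$$
Since $v\cdot\mathcal Cv=-\frac12\sum_{k\ge1}|A_kv|^2$, condition (W) shows that $\ker\mathcal C$ consists of the invariant vectors. So $\mathcal C$ is invertible on vectors of average zero. Define $Z_j\in\mathfrak m^{\otimes j}$, of average zero, by
$$\mathcal CZ_1=-Y_0,\qquad \mathcal CZ_2=Q-Y_0\otimes Z_1,\qquad \mathcal CZ_3=\kappa+Z_1\otimes Q-Y_0\otimes Z_2,\tag{1}$$
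where $Q=\langle Y_0\otimes Z_1\rangle$ and $\kappa=\langle Y_0\otimes Z_2\rangle$. Li's limit is the left-invariant diffusion $U$ with generator $Q$ and $U_0=e$.

Put $B_k=A_kZ_1$ for $k\ge1$. Averaging $\mathcal C(Z_1\otimes Z_1)$ gives
$$\Sigma:=Q+Q^{\mathsf T}=\sum_k\langle B_k\otimes B_k\rangle .$$
Thus $U$ is driven by a constant drift and a Brownian motion of covariance $\Sigma$. The range of $\Sigma$ is the $H$-module $V\subset\mathfrak m$ generated by the $B_k$. It has no nonzero invariant vector.

Under (S) we have $Y_0\in V$. Indeed, modulo $V$ the vector $Z_1$ is annihilated by $A_1,\dots,A_N$, hence by $\mathfrak h$, hence by $\mathcal C$.

Write $\mathbf W_p$ for the $p$-Wasserstein distance between laws of paths, for the metric $\sup_{t\le1}\rho$. Write $\mathbf w_1$ for the $1$-Wasserstein distance between laws on $G$ or $G/H$.

### 1.3 Previous results

Li [Li, §6] proved that $U^\varepsilon$ converges weakly to $U$ under (W). Her quantitative theorem assumes (S) and gives:

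* convergence in $\mathbf W_p$, without a rate;
* $\sup_t|\mathbb Ef(U_t^\varepsilon)-\mathbb Ef(U_t)|=O(\varepsilon\sqrt{|\log\varepsilon|})$ for $f\in BC^4$;
* $\sup_t\mathbf w_1(U^\varepsilon_t,U_t)=O(\varepsilon^r)$ for $r<1/4$.

For general fast–slow systems in Euclidean space, Kifer [Ki] and Friz–Kifer [FK] later constructed pathwise couplings with error $O(\varepsilon^\delta)$ for some $\delta>0$.

The optimal logarithmic error is known for *sums*. For independent summands see [KMT, Ei, Za]. For Markov chains and regenerative processes see Merlevède–Rio [MR] and Bashtova–Shashkin [BS]. In our model, sums correspond to the flat case in which the vectors $hY_0$ commute.

Davie [Da] and Flint–Lyons [FL] apply KMT couplings to numerical schemes for noncommutative SDEs. Those schemes keep the Gaussian increments and replace only the Lévy areas. I know of no earlier sharp path-space rate for noncommutative homogenisation.

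### 1.4 New results

Throughout, $\varepsilon$ is sufficiently small, and $c,C$ are positive constants independent of $\varepsilon$ and $n$.

**Theorem 1.** Assume (P), and let $1\le p<\infty$. Then
$$\mathbf W_p(\pi U^\varepsilon,\pi U)\le\mathbf W_p(U^\varepsilon,U)\le C\varepsilon\log(1/\varepsilon).$$
If $V\neq0$, then also $\mathbf W_1(\pi U^\varepsilon,\pi U)\ge c\,\varepsilon\log(1/\varepsilon)$.

**Theorem 2.** Assume (W) and $Y_0\in V$. Then
$$c\,\varepsilon\le\sup_{t\le1}\mathbf w_1(\pi U_t^\varepsilon,\pi U_t)\le\sup_{t\le1}\mathbf w_1(U_t^\varepsilon,U_t)\le C\varepsilon .$$

All these hypotheses hold under (S), so the rates are exact in every case covered by Li's quantitative theorem. This includes kinetic Brownian motion on spheres and hyperbolic spaces. Theorem 2 also removes the logarithm from her weak error bound, and needs one derivative of $f$ instead of four. We claim no path-space upper bound when (P) fails.

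Theorem 1 rests on the following result. Matrices carry the Hilbert–Schmidt norm.

**Theorem 3.** Let $\xi\in\mathbb R^d$ have mean zero, identity covariance and a finite exponential moment. Assume Cramér's condition $\limsup_{|t|\to\infty}|\mathbb Ee^{it\cdot\xi}|<1$. Let $\Gamma$ be a linear map from $\mathbb R^d$ to square matrices, and let $F$ be a matrix of the same size.

For every $p\ge2$ and $n=2^L\ge2$, independent copies $\xi_1,\dots,\xi_n$ of $\xi$ can be coupled with independent standard Gaussian vectors $\eta_1,\dots,\eta_n$ so that, with
$$a_i=1+\frac{\Gamma\xi_i}{\sqrt n}+\frac Fn,\qquad\tilde a_i=1+\frac{\Gamma\eta_i}{\sqrt n}+\frac Fn,$$
we have
$$\Big\|\max_{k\le n}\Big|\sum_{i\le k}(\xi_i-\eta_i)\Big|\Big\|_p\le CL,\qquad\Big\|\max_{k\le n}|a_1\cdots a_k-\tilde a_1\cdots\tilde a_k|\Big\|_p\le\frac{CL}{\sqrt n}.$$
The constant is uniform over bounded sets of $(\Gamma,F)$.

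The new idea is to compose a dyadic KMT coupling with a random automorphism of the dyadic tree. This preserves both marginals and only permutes the errors of the dyadic sums. It also gives the commutator errors at each scale independent signs, so they cancel at the square-root rate.

We use two standard facts. By the inequalities of Burkholder, Doob and Minkowski, martingale differences $d_i$ in a Euclidean space satisfy
$$\Big\|\max_k\Big|\sum_{i\le k}d_i\Big|\Big\|_q\le2q\Big(\sum_i\|d_i\|_q^2\Big)^{1/2},\qquad q\ge2.\tag{2}$$
By a union bound, nonnegative variables $\chi_1,\dots,\chi_n$ with $n=2^L$ satisfy
$$\max_k\mathbb Ee^{c\chi_k}\le C^L\quad\Longrightarrow\quad\|\max_k\chi_k\|_p\le C'L.\tag{3}$$

## 2. A dyadic coupling of sums

Let $\mathcal D_j$, $0\le j\le L$, be the partition of $[1,n]=\{1,\dots,n\}$ into intervals of length $2^j$. Write $I^-,I^+$ for the halves of $I$, and $I_j(k)$ for the member of $\mathcal D_j$ containing $k$. Let $\mathcal P(k)$ be the partition of $[1,n]$ into $\{k\}$ and the intervals $I_{j+1}(k)\setminus I_j(k)$, $0\le j<L$. Put
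$$S_I=\sum_{i\in I}\xi_i,\qquad\tilde S_I=\sum_{i\in I}\eta_i,\qquad D_I=S_I-\tilde S_I,\qquad\Xi=\max_k\sum_{J\in\mathcal P(k)}|D_J| .$$

**Proposition 4.** For $\xi$ as in Theorem 3 and $p\ge2$, there is a coupling with
$$\|\Xi\|_p\le CL,\qquad\sum_{j=0}^L\max_{I\in\mathcal D_j}\|D_I\|_p\le CL.\tag{4}$$

We use the dyadic scheme of [KMT, Ei]. Since (4) is stronger than the usual conclusion, we give the proof. The next lemma replaces the quantile coupling.

**Lemma 5.** Let $v>0$, $a\ge0$ and $8C_1\delta\le1$. Let $\nu$ have a smooth density $f$ on $\mathbb R^d$, positive on $\mathsf B=\{|x|\le\delta v\}$, with
$$|v\nabla\log f(x)+x|\le a+C_1|x|^2/v\quad\text{on }\mathsf B .$$
Then there are $X\sim\nu$, $Y\sim N(0,v\,\mathrm{Id})$ and $\zeta\ge0$ such that $|X-Y|\le2a+\zeta$ outside an event of probability at most $\mathbb P(X\notin\mathsf B)+\mathbb P(Y\notin\mathsf B)$. Moreover $\mathbb Ee^{c\zeta}\le C$, where $c,C$ depend only on $C_1$ and $d$.

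*Proof.* Run two normally reflected diffusions $X_t,Y_t$ in $\mathsf B$ (see [Ta]), with drifts $v\nabla\log f(x)$ and $-y$, and with the same Brownian noise of variance $2v$. Start them in their stationary laws, which are the two given laws conditioned on $\mathsf B$.

Put $r_t=|X_t-Y_t|\le2\delta v$. By convexity, reflection does not increase $r_t$. Since $|X_t|^2\le2|Y_t|^2+4\delta vr_t$,
$$dr_t\le\big(-r_t+a+C_1|X_t|^2/v\big)dt\le\big(-\tfrac12r_t+a+2C_1|Y_t|^2/v\big)dt .$$
For a large fixed $t$ this gives $r_t\le2a+\zeta$, where
$$\zeta=1+4C_1\int_0^t\tfrac12e^{(s-t)/2}\,\frac{|Y_s|^2}v\,ds .$$
Jensen's inequality and stationarity bound $\mathbb Ee^{c\zeta}$.

Finally, independently and with probability $\nu(\mathsf B^c)$, replace $X_t$ by a sample from $\nu(\cdot\mid\mathsf B^c)$. Do the same for $Y_t$ with its Gaussian law. ∎

This construction is measurable in any parameter on which $f$ depends measurably.

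*Proof of Proposition 4.* We may take $n$ large. Replace $\xi_i$ by $(1-n^{-2})^{1/2}\xi_i+n^{-1}\gamma_i$, with independent standard Gaussians $\gamma_i$. The $L^p$ norms of the changes have bounded sum, so it suffices to prove (4) for the new variables. Fix $m=2^{j_0}\in[KL,2KL)$, where $K$ is a large constant.

**Step 1: a local limit estimate.** Let $f_\ell$ be the density of a sum of $\ell$ variables. We claim that, for some $\delta>0$, all $m\le\ell\le n$ and all $|x|\le2\delta\ell$,
$$f_\ell(x)>0,\qquad|\ell\,\nabla\log f_\ell(x)+x|\le C(1+|x|^2/\ell).\tag{5}$$

Let $\Lambda(\theta)=\log\mathbb Ee^{\theta\cdot\xi_1}$. Solve $\nabla\Lambda(\theta)=x/\ell$, which gives $\theta=x/\ell+O(|x|^2/\ell^2)$. The tilted density $f^\theta_\ell(y)=e^{\theta\cdot y-\ell\Lambda(\theta)}f_\ell(y)$ has mean $x$.

Let $\psi$ be the characteristic function of one centred tilted summand, and $\Sigma_\theta$ its covariance. Taylor's formula gives $t_0>0$ such that
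$$|\psi(t)^\ell-e^{-\ell\,t\cdot\Sigma_\theta t/2}|\le C\ell|t|^3e^{-c\ell|t|^2},\qquad|t|\le t_0 .$$
Tilting changes the law of $\xi$ by $O(|\theta|)$ in total variation. So for small $\delta$, Cramér's condition and the added Gaussian give
$$|\psi(t)|\le e^{-c}e^{-|t|^2/(2n^2)},\qquad|t|\ge t_0 .$$

Apply Fourier inversion at the mean $x$. The region $|t|\ge t_0$ contributes $O(e^{-c\ell}n^{d+1})$ to $f^\theta_\ell(x)$ and to its gradient. This is negligible when $K$ is large. In the gradient, the Gaussian term integrates to zero because it is odd. Hence
$$f^\theta_\ell(x)\ge c\ell^{-d/2},\qquad|\nabla f_\ell^\theta(x)|\le C\ell^{-d/2-1}.$$
Since $\nabla\log f_\ell(x)=-\theta+\nabla f^\theta_\ell(x)/f^\theta_\ell(x)$, this proves (5).

**Step 2: the construction.** Let $|I|=v=2\ell\ge2m$. Given $S_I=s$, the difference $X_I=S_{I^-}-S_{I^+}$ has density proportional to $f_\ell(\frac{s+x}2)f_\ell(\frac{s-x}2)$. Suppose $|s|\le\delta v$. By (5), after decreasing $\delta$, Lemma 5 applies to this density with $a=C_1(1+|s|^2/v)$. It also applies to $f_n$, with $v=n$ and $a=C_1$.

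First couple $S_{[1,n]}$ and $\tilde S_{[1,n]}$ by Lemma 5, with error variable $\zeta_*$. Then, for $j=L,\dots,j_0+1$, sample triples $(X_I,Y_I,\zeta_I)$, $I\in\mathcal D_j$, from Lemma 5, conditionally independently given the earlier steps. If $|S_I|>\delta|I|$, use the independent coupling and $\zeta_I=0$. Set
$$S_{I^\mp}=\tfrac12(S_I\pm X_I),\qquad\tilde S_{I^\mp}=\tfrac12(\tilde S_I\pm Y_I).$$
Finally, sample the individual variables from their conditional laws given the sums over $\mathcal D_{j_0}$. Each $Y_I$ is $N(0,|I|\,\mathrm{Id})$ and independent of the earlier steps, so both sequences have the required laws.

Let $\Omega_0$ be the event that no exceptional event of Lemma 5 occurs and that $|S_I|\le\delta|I|$ for all dyadic $I$ with $|I|\ge m$. Bernstein's inequality gives $\mathbb P(\Omega_0^c)\le Cne^{-cm}\le n^{-2p}$ for large $K$. Both $\Xi$ and $|D_I|$ are at most $\sum_i(|\xi_i|+|\eta_i|)$, so $\Omega_0^c$ contributes $O(1)$ to their $L^p$ norms. On $\Omega_0$,
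$$|D_{[1,n]}|\le C+\zeta_*,\qquad|D_{I^\pm}|\le\tfrac12|D_I|+C\Big(1+\frac{|S_I|^2}{|I|}+\zeta_I\Big)\quad(|I|\ge2m).\tag{6}$$

**Step 3: the estimates.** By (6), $\|D_I\|_p\le C$ when $|I|\ge m$. For shorter intervals, $\|D_I\|_p\le C|I|^{1/2}$ by (2). This proves the second bound in (4).

Fix $k$ and write $I_j=I_j(k)$. On $\Omega_0$, (6) gives
$$\sum_{J\in\mathcal P(k)}|D_J|\le\sum_{i\in I_{j_0}}(|\xi_i|+|\eta_i|)+C\Big(L+\zeta_*+\sum_{j>j_0}\zeta_{I_j}\Big)+C\sum_{j>j_0}\frac{|S_{I_j}|^2}{2^j}.$$
The first term has an exponential moment at most $C^L$, since $m\le2KL$. So does the second, by successive conditioning.

For the third, let $J$ range over $I_{j_0}$ and the intervals $I_{j+1}\setminus I_j$, $j\ge j_0$. These intervals are disjoint, and $S_{I_j}=\sum_{J\subset I_j}S_J$. Cauchy–Schwarz with weights $|J|^{1/2}$ gives
$$\sum_{j>j_0}\frac{|S_{I_j}|^2}{2^j}\le C\sum_{j>j_0}2^{-j/2}\sum_{J\subset I_j}\frac{|S_J|^2}{|J|^{1/2}}\le C\sum_J\frac{|S_J|^2}{|J|}.$$
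On $\Omega_0$ we may insert the indicators of $|S_J|\le\delta|J|$ in the last sum. Its terms are then independent, and have uniformly bounded exponential moments by Bernstein's inequality. Hölder's inequality and (3) now give $\|\Xi\|_p\le CL$. ∎

## 3. Proof of Theorem 3

**Symmetrisation.** Take the coupling of Proposition 4 with exponent $4p$. Consider the group of permutations of $[1,n]$ generated by the exchanges of the two halves of a dyadic interval, each half keeping its internal order. Apply an independent uniform element of this group to the sequence of pairs $(\xi_i,\eta_i)$.

The two marginal laws and the value of $\Xi$ are unchanged, and (4) still holds. The joint law is now invariant under the group. Since $[1,k]$ is a union of members of $\mathcal P(k)$, the first assertion of the theorem follows.

**Moments.** For an interval $I$, let $a_I$ and $\tilde a_I$ be the ordered products over $I$. Put
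$$x_I=a_I-1,\qquad y_I=\tilde a_I-1,\qquad\Delta_I=x_I-y_I .$$
We have $x_{[1,k]}=\sum_{i\le k}a_{[1,i-1]}(a_i-1)$ and $\|\xi\|_q\le Cq$. By (2), the numbers $\phi_k=\|\max_{l\le k}|x_{[1,l]}|\|_q$ satisfy
$$\phi_k^2\le Cq^4n^{-1}\sum_{0\le i<k}(1+\phi_i^2).$$
Gronwall's lemma gives, with $C$ independent of $q\ge2$,
$$\phi_k\le Cq^2\sqrt{k/n}\;e^{Cq^4k/n}.\tag{7}$$
The same bound holds for $y$.

**An identity.** Let $P(x)=x-\frac12x^2$. Expanding $x_J=x_{J^-}+x_{J^+}+x_{J^-}x_{J^+}$ gives
$$P(x_J)=P(x_{J^-})+P(x_{J^+})+\tfrac12[x_{J^-},x_{J^+}]+\Psi(x_{J^-},x_{J^+}),$$
where $\Psi$ is a fixed noncommutative polynomial whose monomials have degree 3 or 4. Iterate this inside a dyadic interval $I$, and subtract the same identity for $y$. We obtain $\Delta_I=n^{-1/2}\Gamma D_I+R_I$, where
$$R_I=\tfrac12(x_I^2-y_I^2)-\tfrac12\sum_{i\in I}(x_{\{i\}}^2-y_{\{i\}}^2)+\sum_{J\subset I\text{ dyadic},\ |J|\ge2}(c_J+\psi_J),\tag{8}$$
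$$c_J=\tfrac12\big([x_{J^-},x_{J^+}]-[y_{J^-},y_{J^+}]\big),\qquad\psi_J=\Psi(x_{J^-},x_{J^+})-\Psi(y_{J^-},y_{J^+}).$$
Note that $R_I=0$ when $|I|=1$.

Exchanging the halves of $J\in\mathcal D_i$ changes the sign of $c_J$ and fixes $c_{J'}$ for every other $J'\in\mathcal D_i$. So $(c_J)_{J\in\mathcal D_i}$ is invariant in law under all sign changes. In particular, it is a martingale difference sequence.

**Induction over scales.** To absorb the losses in Hölder's inequality, we let the exponent decrease with the scale. Put
$$t_j=2^{j-L},\qquad q_j=8p(L-j+1)^2,\qquad\frac1{p_j}=\frac1{4p}+\sum_{i=1}^j\frac1{q_i},\qquad w_j=q_j^6\sqrt{t_j}.$$
Then $2p\le p_j\le4p$, $q_j^4t_j\le C$ and $\sum_jw_j\le C$. Let $e_j=\|\Delta_I\|_{p_j}$ for $I\in\mathcal D_j$. By invariance this does not depend on $I$.

Fix $1\le i\le j$ and $J\in\mathcal D_i$. Let $\mu_J$ be the largest of the four norms $|x_{J^\pm}|,|y_{J^\pm}|$. By (7), $\|\mu_J\|_{3q_j}\le Cq_j^2\sqrt{t_i}$. With $d_J=|\Delta_{J^-}|+|\Delta_{J^+}|$, we have
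$$|c_J|\le C\mu_Jd_J,\qquad|\psi_J|\le C(\mu_J^2+\mu_J^3)d_J,\qquad|x_J^2-y_J^2|\le C(\mu_J+\mu_J^3)d_J .$$
Since $1/p_j\ge1/p_{i-1}+1/q_j$, Hölder's inequality gives
$$\|c_J\|_{p_j}+\|x_J^2-y_J^2\|_{p_j}\le Cq_j^6\sqrt{t_i}\,e_{i-1},\qquad\|\psi_J\|_{p_j}\le Cq_j^6\,t_i\,e_{i-1}.$$

An interval $I\in\mathcal D_j$ contains $t_j/t_i$ members of $\mathcal D_i$. Sum the $c_J$ using (2), and the $\psi_J$ using the triangle inequality. Level $i$ then contributes at most $Cw_je_{i-1}$ to $\|R_I\|_{p_j}$.

The first term of (8) contributes at most $Cw_je_{j-1}$. For the second term, note that $\mathbb Ex_{\{i\}}^2=\mathbb Ey_{\{i\}}^2$. Centring the two i.i.d. sums separately bounds its norm by $C\sqrt{|I|}/n\le Cw_jn^{-1/2}$. Therefore
$$\|R_I\|_{p_j}\le Cw_js_{j-1},\qquad\text{where }s_j=n^{-1/2}+\sum_{i=0}^je_i .$$
It follows that $s_j\le(1+Cw_j)s_{j-1}+Cn^{-1/2}\|D_I\|_{4p}$. By (4) and $\sum w_j\le C$, we get $s_L\le CL/\sqrt n$. As $p\ge2$,
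$$\sum_j\Big\|\max_{I\in\mathcal D_j}|R_I|\Big\|_{2p}\le\frac{CL}{\sqrt n}\sum_jt_j^{-1/(2p)}w_j\le\frac{CL}{\sqrt n}.\tag{9}$$

**Conclusion.** Let $\mathcal K$ be the maximum of $|x_J|+|y_J|$ over all initial segments $J$ of dyadic intervals. By (7), $\mathbb E\mathcal K^{4p}\le C\sum_jt_j^{2p-1}\le C$.

Write $[1,k]=J_1\cup\dots\cup J_r$, with $J_s\in\mathcal P(k)$ listed from left to right. Then
$$a_{[1,k]}-\tilde a_{[1,k]}=\sum_s\tilde a_{J_1\cup\dots\cup J_{s-1}}\,\Delta_{J_s}\,a_{J_{s+1}\cup\dots\cup J_r}.$$
Both unions are initial segments of dyadic intervals, possibly empty. Each length occurs at most twice among the $J_s$. Hence
$$\max_k|a_{[1,k]}-\tilde a_{[1,k]}|\le C(1+\mathcal K)^2\Big(n^{-1/2}\Xi+\sum_j\max_{I\in\mathcal D_j}|R_I|\Big).$$
Now (4), (9) and Hölder's inequality finish the proof. ∎

## 4. Regeneration

In this section and the next we assume (P). By (1) and Itô's formula,
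$$M_t:=h_tZ_1-Z_1+\int_0^th_sY_0\,ds=\sum_k\int_0^th_sB_k\,db_s^k.\tag{10}$$
Thus $(M_t,h_t)$ is a left-invariant diffusion on $\mathbb K=V\rtimes H$, where $(m,k)(m',k')=(m+km',kk')$. Its Stratonovich vector fields are
$$\hat A_k=(B_k,A_k)\quad(k\ge1),\qquad\hat A_0=\Big(-\tfrac12\sum_kA_kB_k,\ A_0\Big).$$

**Lemma 6.** The pair $(M_t,h_t)$ has a density $f_t(m,k)$, jointly smooth for $t>0$. There are a ball $\mathcal B\subset V\times(0,\infty)$ and $c_0>0$ such that $f_t(m,k)\ge c_0$ for all $(m,t)\in\mathcal B$ and all $k\in H$.

*Proof.* Let $\mathfrak l$ be the smallest subspace containing $\hat A_1,\dots,\hat A_N$ and stable under $\mathrm{ad}\hat A_0,\dots,\mathrm{ad}\hat A_N$. It is a subalgebra, and it projects onto $\mathfrak h$ by (P). So $V_0=\mathfrak l\cap V$ is a submodule.

Work modulo $V_0$. Then $\mathfrak l$ is the graph of a linear map $\sigma:\mathfrak h\to V/V_0$ satisfying $\sigma([A,A'])=A\sigma(A')-A'\sigma(A)$. We argue as in Whitehead's lemma. For an orthonormal basis $E_i$ of $\mathfrak h$, the Casimir operator $\Omega=\sum E_i^2$ commutes with $\mathfrak h$. It is invertible because there are no invariant vectors. Skew-symmetry of $\mathrm{ad}A$ gives $A\sum_iE_i\sigma(E_i)=\Omega\sigma(A)$. So $\sigma(A)=Av$ for a fixed vector $v$.

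Write $\hat A_0=(A_0v,A_0)+(w,0)$. Then $(w,0)$ normalises $\mathfrak l$. This forces $Aw=0$ for all $A\in\mathfrak h$, so $w=0$. Therefore $B_k=A_kv$ and $A_0v=-\frac12\sum A_k^2v$. Thus $\mathcal Cv=0$, and so $v=0$.

This shows that every $B_k$ lies in $V_0$. Hence $V_0=V$, and $\mathfrak l$ is the Lie algebra of $\mathbb K$. Hörmander's theorem gives the smooth density.

For positivity we use a controllability argument in the spirit of [BJKS]. Let $O=\{f_1>0\}$. Then $f_j>0$ on the product set $O^j$, and $\mathcal S=\bigcup_{j\ge1}O^j$ is an open semigroup. Its projection to $H$ is a nonempty open subsemigroup of a compact connected group, so it is all of $H$. Consequently $\mathcal S_0=\{v:(v,e)\in\mathcal S\}$ is a nonempty open additive semigroup.

Let $v\in\mathcal S_0$ and $k\in H$. Multiplying $(jv,e)$ on the two sides by elements of $\mathcal S$ lying above $k$ and $k^{-1}$ shows that $w_k+j\,kv\in\mathcal S_0$ for some $w_k$ and all $j\ge1$. Suppose a linear form $\ell$ is nonnegative on $\mathcal S_0$. Then $\ell(kv)\ge0$ for all $k$. Since $\langle v\rangle=0$, this gives $\ell(v)=0$. As $\mathcal S_0$ is open, $\ell=0$.

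So $0$ is a convex combination of points of $\mathcal S_0$. By openness we can perturb the points to make the weights rational. Clearing denominators gives $0\in\mathcal S_0$. Thus some $O^j$ is a neighbourhood of the identity, and its powers increase to the connected group $\mathbb K$. One of them contains the compact set $\{0\}\times H$. Continuity of $f$ finishes the proof. ∎

We now use Nummelin's splitting [Nu]. Cut time into consecutive *trials* with independent $\mathrm{Exp}(1)$ lengths. Suppose a trial has length $\theta$ and left increment $(m,k)\in\mathbb K$. Using an independent uniform variable, declare it successful with probability $c_0\mathbf 1_{\mathcal B}(m,\theta)/f_\theta(m,k)$. Given success, $k$ is Haar distributed and independent of $(m,\theta)$, and $(m,\theta)$ has a density.

Let $T_0=0$, let $T_i$ be the end of the $i$th successful trial, and put $\tau_i=T_i-T_{i-1}$ and $\bar\tau=\mathbb E\tau_1$. The $T_i$ are stopping times for the Brownian filtration enlarged at time zero by the auxiliary variables. The *cycles*, consisting of the Brownian increments and auxiliary variables between $T_{i-1}$ and $T_i$, are i.i.d.

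With one more independent Haar element $k_0$, put
$$X_1=k_0M_{T_1},\qquad X_i=M_{T_i}-M_{T_{i-1}}\quad(i\ge2).$$

**Lemma 7.** The vectors $(X_i,\tau_i)$ are i.i.d. They have a density on $V\times\mathbb R$ and a finite exponential moment. Moreover
$$\mathbb EX_i=\mathbb E\tau_iX_i=0,\qquad\mathbb EX_i\otimes X_i=\bar\tau\,\Sigma .$$

*Proof.* Let $(m_i,k_i)$ be the left increment over cycle $i$. Condition on the failed trials of that cycle. The successful trial then shows that $k_i$ is Haar and independent of $(m_i,\tau_i)$, and that $(m_i,\tau_i)$ has a density.

Hence $k_0,h_{T_1},h_{T_2},\dots$ are independent Haar elements, independent of all the $(m_i,\tau_i)$. Since $X_i=h_{T_{i-1}}m_i$ for $i\ge2$, the vectors $(X_i,\tau_i)$ are i.i.d. with a density, and their law is $H$-invariant. The first two identities follow because $V$ has no invariant vector. The third follows by averaging Itô's isometry for $M_{T_1}$ over $H$.

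The number of trials in a cycle is geometric, so $\tau_1$ has an exponential tail. Finally, $|X_i|\le C(1+\tau_i)$ by (10). ∎

## 5. The upper bound in Theorem 1

Both $U^\varepsilon$ and $U$ lift to the universal cover of $G$, and the covering map is 1-Lipschitz. It suffices to couple the lifts. By Ado's theorem, the cover has a matrix representation $\varrho$ with injective differential. We identify elements of $\mathfrak g$ with matrices, and send tensors to matrices by multiplication.

Put $u_t=\varrho(U^\varepsilon_{\varepsilon^2t})$ and $u'_t=\varrho(U_{\varepsilon^2t})$. Then
$$du=\varepsilon\,u\,(h_tY_0)\,dt,\qquad du'=u'(\varepsilon\,dW+\varepsilon^2Q\,dt),$$
where the second equation is in Itô form and $W$ is a Brownian motion of covariance $\Sigma$. We use the standard bound
$$\Big\|\sup_{s\le t}|(u'_s)^{\pm1}-1|\Big\|_r\le C\varepsilon\sqrt{rt}\,e^{Cr\varepsilon^2t},\qquad r\ge2,\tag{11}$$
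with $C$ independent of $r$ and $t$. For $r\varepsilon^2t\le1$ it follows from Gronwall's lemma and the Burkholder–Davis–Gundy inequality with constant $C\sqrt r$. Independence of increments extends it to all $t$.

Let $(T_i')$ be a copy of $(T_i)$ independent of $W$. Put $\tau_i'=T_i'-T_{i-1}'$ and $X_i'=W_{T_i'}-W_{T'_{i-1}}$. The conclusions of Lemma 7 also hold for $(X_i',\tau_i')$.

Fix $q=32p$. Choose $n=2^L$ with $2\le n\bar\tau\varepsilon^2<4$, so that $L\asymp\log(1/\varepsilon)$. Set
$$a_i=1+\varepsilon X_i+\varepsilon^2\bar\tau Q,\qquad a_i'=1+\varepsilon X_i'+\varepsilon^2\bar\tau Q .$$

**Step 1: reduction to i.i.d. products.** We show that
$$\Big\|\max_{k\le n}|u_{T_k}-a_1\cdots a_k|\Big\|_q+\Big\|\max_{k\le n}|u'_{T'_k}-a'_1\cdots a'_k|\Big\|_q\le C\varepsilon.\tag{12}$$

Let $\Phi(h)=1+\varepsilon hZ_1+\varepsilon^2hZ_2$ and $M^{(2)}_t=\sum_k\int_0^th_sA_kZ_2\,db^k_s$. By (1),
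$$d\big(u\,\Phi(h)\big)=u\big[\varepsilon\,dM+\varepsilon^2Q\,dt+\varepsilon^2dM^{(2)}+\varepsilon^3h(Y_0\otimes Z_2)\,dt\big].$$
Put $z_0=1$ and $z_k=u_{T_k}\Phi(h_{T_k})$ for $k\ge1$. Define $r_i$ by $z_i=z_{i-1}(a_i+r_i)$. Both $z_1$ and $a_1$ are $1+O(\varepsilon)$ in $L^q$, so $\|r_1\|_q\le C\varepsilon$.

For $i\ge2$ and $s\in[T_{i-1},T_i]$, write $z_{i-1}^{-1}u_s=1+E_s$. The equation for $u$ gives $|E_s|\le C\varepsilon(1+\tau_i)e^{C\varepsilon\tau_i}$. Integrating over this cycle,
$$r_i=\varepsilon\int E\,dM+\varepsilon^2\int(1+E)\,dM^{(2)}+\varepsilon^2(\tau_i-\bar\tau)Q+O\big(\varepsilon^3(1+\tau_i)^2e^{C\varepsilon\tau_i}\big).$$
Let $\mathcal G_i$ be generated by $k_0$ and the first $i$ cycles. The first three terms have mean zero given $\mathcal G_{i-1}$. Hence, for $i\ge2$,
$$|\mathbb E[r_i\mid\mathcal G_{i-1}]|\le C\varepsilon^3,\qquad\mathbb E[|r_i|^q\mid\mathcal G_{i-1}]\le C\varepsilon^{2q}.$$
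Also, $X_i$ has conditional mean zero and bounded conditional moments.

Since $n\varepsilon^2\le C$, inequality (2) and Gronwall's lemma give $\|\max_{k\le n}|z_k|\|_q\le C$. The differences $\delta_k=z_k-a_1\cdots a_k$ satisfy
$$\delta_k=\sum_{i\le k}\big(\delta_{i-1}(a_i-1)+z_{i-1}r_i\big).$$
Separating conditional means and applying (2) gives
$$\Big\|\max_{l\le k}|\delta_l|\Big\|_q^2\le C\varepsilon^2+C\varepsilon^2\sum_{i<k}\|\delta_i\|_q^2 .$$
Gronwall's lemma and $|u_{T_k}-z_k|\le C\varepsilon|z_k|$ prove the first half of (12).

The second half follows by the same argument with $z_k=u'_{T'_k}$, $M=W$ and $M^{(2)}=0$. In that case $E_s$ is bounded by (11), conditionally on the times $T_i'$.

**Step 2: the coupling.** The centred vectors $(X_i,\tau_i-\bar\tau)$ and $(X_i',\tau_i'-\bar\tau)$ have the same covariance. They have densities, so this covariance is nondegenerate and Cramér's condition holds.

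After a common linear normalisation, Theorem 3 applies to both sequences with the same bounded $\Gamma$ and $F$. Glue the two couplings along their Gaussian sequence. Then sample each process from its conditional law given its own sequence. By (12),
$$\Big\|\max_{k\le n}|u_{T_k}-u'_{T_k'}|\Big\|_q\le C\varepsilon L,\qquad\Big\|\max_{k\le n}|T_k-T_k'|\Big\|_q\le CL.\tag{13}$$

**Step 3: matching the clocks.** Put $\tau^*=\max_{i\le n}\tau_i$ and $\Theta=\tau^*+\max_{k\le n}|T_k-T_k'|$. From $\mathbb Ee^{c\tau^*}\le Cn$ and (13),
$$\|\Theta\|_q\le CL,\qquad\|e^{C\varepsilon\tau^*}-1\|_q\le C'\varepsilon L .$$

Let $\omega$ be the supremum of $|u_s'-u_t'|$ over $s,t\le2n\bar\tau$ with $|s-t|\le L$. Then
$$\omega\le2\sup_{t\le2n\bar\tau}|u'_t|\cdot\max_{j\le2n\bar\tau/L}\ \sup_{s\le2L}\big|(u'_{jL})^{-1}u'_{jL+s}-1\big| .$$
Apply (11) with $r=L$ to each term of the maximum. The maximum costs only a factor $(Cn)^{1/L}\le C$, so $\|\omega\|_q\le C\varepsilon L$.

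The event $\Omega_1=\{T_n>\varepsilon^{-2},\ T_n'\le2n\bar\tau\}$ has probability at least $1-Ce^{-cn}$. On it, each $t\le\varepsilon^{-2}$ lies in some $[T_k,T_{k+1})$ with $k<n$, and $|t-T_k'|\le\Theta$. Thus
$$|u_t-u_t'|\le|u_{T_k}|(e^{C\varepsilon\tau^*}-1)+|u_{T_k}-u'_{T_k'}|+(1+\Theta/L)\,\omega .$$
By Hölder's inequality and (11),
$$\mathcal E:=\mathbf 1_{\Omega_1}\sup_{t\le\varepsilon^{-2}}|(u_t')^{-1}u_t-1|\qquad\text{satisfies}\qquad\|\mathcal E\|_{8p}\le C\varepsilon L .$$

**Step 4: return to the group.** Since $\varrho$ is an immersion, there are $c_1,r_0>0$ such that $|\varrho(g)-1|\ge c_1\rho(e,g)$ whenever $\rho(e,g)\le r_0$.

The function $t\mapsto\rho(U_t,U_t^\varepsilon)$ is continuous and starts at zero. On $\Omega_2=\Omega_1\cap\{\mathcal E<c_1r_0\}$ it cannot reach $r_0$. It is therefore bounded there by $\mathcal E/c_1$.

By Markov's inequality, $\mathbb P(\Omega_2^c)\le C(\varepsilon L)^{8p}$. On $\Omega_2^c$ we use
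$$\rho(U_t,U_t^\varepsilon)\le|Y_0|/\varepsilon+\sup_{s\le1}\rho(e,U_s).$$
The last supremum has all moments, because the successive times $U$ takes to move distance one are i.i.d. and positive. By Cauchy–Schwarz,
$$\Big\|\sup_{t\le1}\rho(U_t,U_t^\varepsilon)\Big\|_p\le C\varepsilon L+C\varepsilon^{-1}(\varepsilon L)^4\le C'\varepsilon\log(1/\varepsilon).\qquad∎$$

## 6. The upper bound in Theorem 2

We combine the classical corrector method with a self-improving inequality of the kind used for Berry–Esseen bounds, as in [Bo].

Since $Y_0\in V$, all the tensors in (1) are tensors over $V$. The symmetric part of $Q$ is positive definite on $V$. Let $G_V$ be the connected Lie subgroup generated by $V$. Let $|x|\ge\rho(e,x)$ be its Carnot–Carathéodory distance from $e$, and $D$ its local dimension. Its balls of radius $R$ have volume at most $CR^De^{CR}$ [VSC].

We use the following theorem of ter Elst and Robinson [ER, Theorem 1.1]. For an operator $Q\in V\otimes V$ with positive definite symmetric part, the semigroup $P_r$ has a smooth convolution kernel on $G_V$. For $\Theta\in V^{\otimes k}$, $k\ge0$, and $0<r\le2$,
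$$\Theta P_r\phi(g)=\int_{G_V}\phi(gx)K_r^\Theta(x)\,dx,\qquad|K_r^\Theta(x)|\le Cr^{-(D+k)/2}e^{-c|x|^2/r}.$$
In particular, $\int e^{\lambda|x|/\sqrt r}|K_r^\Theta(x)|\,dx\le C_\lambda r^{-k/2}$ for every $\lambda$.

For $k\ge1$, and bounded smooth $\phi$ with bounded left-invariant derivatives, it follows that
$$\begin{aligned}\|\Theta P_r\phi\|_\infty&\le Cr^{-(k-1)/2}\,\mathrm{Lip}\,\phi,\\ \mathrm{Lip}(\Theta P_r\phi)&\le Cr^{-k/2}\,\mathrm{Lip}\,\phi,\\ \|P_r\Theta\phi\|_\infty&\le Cr^{-k/2}\|\phi\|_\infty .\end{aligned}\tag{14}$$
The first bound uses $\int K_r^\Theta=0$. The second uses that $g\mapsto gx$ has Lipschitz constant $\|\mathrm{Ad}(x^{-1})\|\le e^{C|x|}$. For the third, $U_r^{-1}$ has the time-$r$ law of the diffusion generated by $Q^{\mathsf T}$. Apply the kernel bound for that diffusion to $x\mapsto\phi(gx^{-1})$.

Put $\Delta=\sup_{t\le1}\mathbf w_1(U_t^\varepsilon,U_t)$, which is finite. By Kantorovich duality and approximation, it suffices to test with 1-Lipschitz $f\in C_c^\infty(G)$. Fix $t\le1$ and $\delta\in[\varepsilon^2,1]$. For $s\in[0,t]$, put $r=t+\delta-s$ and $F_s=P_rf$.

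Since $\partial_sF_s=-QF_s$, equations (1) give
$$\begin{aligned}&\big(\partial_s+\varepsilon^{-2}\mathcal L_0+\varepsilon^{-1}hY_0\big)\Big(1+\sum_{j=1}^3\varepsilon^jhZ_j\Big)F_s\\&\qquad=\big[\varepsilon\kappa+\varepsilon^2h(Y_0\otimes Z_3-Z_2\otimes Q)-\varepsilon^3h(Z_3\otimes Q)\big]F_s .\end{aligned}$$
Apply Dynkin's formula to $(U_s^\varepsilon,h_{s/\varepsilon^2})$. By the first bound in (14), the correctors at $s=0$ and $s=t$ contribute at most $C\sum_{j=1}^3\varepsilon^j\delta^{-(j-1)/2}\le C\varepsilon$. The last two terms on the right contribute at most
$$C\int_\delta^2(\varepsilon^2r^{-3/2}+\varepsilon^3r^{-2})\,dr\le C\varepsilon .$$
Also, $\|P_\delta f-f\|_\infty\le C\sqrt\delta$. Hence
$$|\mathbb Ef(U_t^\varepsilon)-\mathbb Ef(U_t)|\le C\sqrt\delta+\varepsilon\int_0^t|\mathbb E\,\kappa F_s(U_s^\varepsilon)|\,ds .$$

By the definition of $\Delta$ and the second bound in (14),
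$$|\mathbb E\,\kappa F_s(U_s^\varepsilon)|\le|P_s\kappa P_rf(e)|+C\Delta r^{-3/2}.$$
The first term on the right is at most $C/r$, by the first bound in (14). It is also at most $C/s$: use the first bound for the innermost derivative in $\kappa$, and the third bound for the other two. Since $r+s=t+\delta$, this term is at most $C/(t+\delta)$, and its integral over $[0,t]$ is bounded.

We conclude that, for some $C_2\ge1$,
$$\Delta\le C_2\sqrt\delta+C_2\,\varepsilon\,\delta^{-1/2}\Delta .$$
Taking $\delta=(2C_2\varepsilon)^2$ gives $\Delta\le4C_2^2\varepsilon$. ∎

## 7. The lower bounds

Assume $V\ne0$, and put $o=\pi(e)$. Every path of $\pi U^\varepsilon$ is $|Y_0|/\varepsilon$-Lipschitz. We compare this with the short-time behaviour of $\pi U$.

Since $V\subset\mathfrak m$, there is a 1-Lipschitz $\varphi\in C_c^\infty(G/H)$ with $\varphi(o)=0$ and $d(\varphi\circ\pi)_e|_V\ne0$. Itô's formula gives
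$$\varphi(\pi U_\delta)=\sigma\sqrt\delta\,\gamma+R_\delta,\qquad\|R_\delta\|_2\le C\delta,\tag{15}$$
where $\sigma>0$ and $\gamma$ is a standard Gaussian. Put $\beta=\sigma/(4|Y_0|)$.

**Fixed times.** By (15), $\mathbb E\rho(o,\pi U_\delta)\ge\frac\sigma2\sqrt\delta$ for small $\delta$. With $\delta=\beta^2\varepsilon^2$,
$$\mathbf w_1(\pi U_\delta^\varepsilon,\pi U_\delta)\ge\tfrac\sigma2\sqrt\delta-|Y_0|\delta/\varepsilon=\tfrac14\sigma\beta\,\varepsilon .$$

**Paths.** We use the Erdős–Rényi argument that shows optimality in [KMT]. By (15), the Gaussian tail and Chebyshev's inequality,
$$\mathbb P\Big(\rho(o,\pi U_\delta)\ge\tfrac\sigma2\sqrt{\delta\log(1/\delta)}\Big)\ge\mathbb P\big(\gamma\ge\sqrt{\log(1/\delta)}\big)-C\delta\ge\delta^{2/3}$$
for small $\delta$. The distances $\rho(\pi U_{j\delta},\pi U_{(j+1)\delta})$, $0\le j<\lfloor1/\delta\rfloor$, are i.i.d. So with probability tending to one, one of them is at least $\frac\sigma2\sqrt{\delta\log(1/\delta)}$.

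Take $\delta=\beta^2\varepsilon^2\log(1/\varepsilon)$, so that $\log(1/\delta)\ge\log(1/\varepsilon)$. Under any coupling, on that event,
$$2\sup_{t\le1}\rho(\pi U^\varepsilon_t,\pi U_t)\ge\tfrac\sigma2\sqrt{\delta\log(1/\delta)}-|Y_0|\delta/\varepsilon\ge\tfrac14\sigma\beta\,\varepsilon\log(1/\varepsilon).$$
This completes the proofs of Theorems 1 and 2. ∎
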